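\documentclass[a4paper,12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Lbb}{\mathbb{L}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,{\rm d}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diam}{diam}

\title{Potentials and hitting probabilities in $\Z^d$-extensions:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

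\begin{abstract}
To a finite set of sites $\Sigma$ in a recurrent ergodic $\Z^d$-extension of a Gibbs-Markov map are attached a transition matrix $P_\Sigma$ and a potential matrix $Q_\Sigma$. Thomine proved that, as the sites move apart, the first order asymptotics of each matrix determine those of the other. We give a short proof of this theorem in full generality.

It follows from a stronger, non-asymptotic fact: $Q_\Sigma-(\Id-P_\Sigma)^{-1}$ is bounded by a constant times $|\Sigma|$, wherever the sites lie. To get this bound we integrate the Poisson equation against two test functions and apply an elementary matrix inequality.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A recurrent random walk, observed only when it visits a finite set $\Sigma\subset\Z^d$, is a Markov chain. Its transition matrix $P_\Sigma$ can be computed by potential theory, since the inverse of $\Id-P_\Sigma$ on vectors of zero sum is given by the potential kernel of the walk.

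\smallskip

Now let the steps be produced by a chaotic map. Given a probability-preserving system $(A,\mu,T)$ and a function $F:A\to\Z^d$, consider the \emph{$\Z^d$-extension}
\[
 \widetilde T(x,p)=(Tx,\,p+F(x)),\qquad (x,p)\in A\times\Z^d .
\]
One can still define the probability $P_{\Sigma,pq}$ that an orbit leaving site $p$ next meets $\Sigma$ at site $q$. One can also define a potential matrix $Q_\Sigma$, by solving the Poisson equation for the induced transfer operator and averaging the solution over each site. The second matrix is accessible to Fourier analysis~\cite[Sections~5 and~6]{Thomine}. However, the successive sites no longer form a Markov chain, and $Q_\Sigma$ need not be the inverse of $\Id-P_\Sigma$.

\smallskip

The main theorem of~\cite{Thomine} restores this relation in the limit. Below, $\C^I_0$ is the space of vectors indexed by $I$ whose sum is zero, and $R_0$ is the restriction of a matrix $R$ to $\C^I_0$. The other terms are defined in Section~\ref{sec:setting}.

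\begin{theorem}[{\cite[Theorem~0.1]{Thomine}}]\label{thm:main}
Consider an ergodic and recurrent Markov $\Z^d$-extension of a Gibbs-Markov map, a finite set $I$, and injections $\sigma_\varepsilon:I\hookrightarrow\Z^d$ for $\varepsilon>0$. Denote by $P_\varepsilon$ and $Q_\varepsilon$ the transition and potential matrices of $\sigma_\varepsilon(I)$, indexed by $I$. As $\varepsilon\to0$, the two statements below are equivalent:
\begin{itemize}
 \item[(i)] $P_\varepsilon=\Id-\varepsilon R+o(\varepsilon)$ for some irreducible bi-L-matrix $R$;
 \item[(ii)] $Q_\varepsilon=\varepsilon^{-1}S+o(\varepsilon^{-1})$ for some irreducible operator $S$ on $\C^I_0$.
\end{itemize}
When they hold, $S=R_0^{-1}$.
\end{theorem}

The case of two sites was studied earlier by P\`ene and Thomine~\cite{PT1}, through distributional limit theorems. The proof of Theorem~\ref{thm:main} in~\cite{Thomine} occupies three sections. The first follows the induced dynamics over times of order $\varepsilon^{-1}$, using invariant cones, a Baker-Campbell-Hausdorff estimate and a coupling, and assumes that the first return map to a site is mixing. The second removes this assumption by classifying the periodic components of the extension. The third obtains the converse from the case of two sites. A perturbative route in the spirit of~\cite{KL,DW} is also suggested there, but not carried out. We know of no other proof.\footnote{Thomine's memoir~\cite{HDR} concerns the same subject; we have not been able to consult its text.}

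\smallskip

We work instead with one set $\Sigma$ at a time, and prove the following bound. Here $\langle f,g\rangle=\sum_p f_pg_p$ and $\|f\|_1=\sum_p|f_p|$.

\begin{theorem}\label{thm:uniform}
For every ergodic and recurrent Markov $\Z^d$-extension of a Gibbs-Markov map, there is a constant $C$ with the following property. For every non-empty finite $\Sigma\subset\Z^d$, the operator $(\Id-P_\Sigma)_0$ is invertible, and
\[
 \left|\langle f,Q_\Sigma\, g\rangle-\langle f,(\Id-P_\Sigma)_0^{-1}g\rangle\right|
 \le C\,|\Sigma|\,\|f\|_1\|g\|_1
 \qquad \forall f,g\in\C_0^\Sigma .
\]
\end{theorem}

Both directions of Theorem~\ref{thm:main} then reduce to finite-dimensional linear algebra. We never study the dynamics at time scale $\varepsilon^{-1}$, nor perturb a spectrum. We only need $\Id-\Lcal_{[0]}$ to be invertible on regular functions of mean zero, where $\Lcal_{[0]}$ is the transfer operator induced on one site. This holds by ergodicity, so periodicity requires no separate treatment.

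\smallskip

The ingredients have precedents. Equation~\eqref{eq:balayage} is an instance of the balayage identity of P\`ene and Thomine~\cite[Subsection~1.4]{PT2}, who also note that distortion estimates control its right-hand side. Showing that the solution of a Poisson or resolvent equation is nearly constant on each well is the basis of an approach to metastability of Markov processes developed by Landim, Rezakhanlou, Seo and Marcondes~\cite{Seo,LMS}, and applied to random maps in~\cite{MV}. Lemma~\ref{lem:kato} is a discrete form of Kato's inequality~\cite{Kato}, summed over the states. Our contribution is to combine these ideas into a bound that is uniform in the position of the sites. No result of~\cite{Thomine} is used.

\smallskip

Section~\ref{sec:setting} contains the definitions and the strategy. Theorem~\ref{thm:uniform} is proved in Section~\ref{sec:uniform}, and Theorem~\ref{thm:main} in Section~\ref{sec:limit}. The appendix proves the two classical facts on Gibbs-Markov maps that we need.

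\section{Setting and strategy}\label{sec:setting}

The definitions are those of~\cite{Thomine}. Sets and functions are considered up to null sets, and Lipschitz conditions refer to suitable versions.

\subsection{Gibbs-Markov maps}

Let $(A,d_A)$ be a bounded Polish metric space, $\mu$ a Borel probability measure, and $\alpha$ a countable partition of $A$ into sets of positive measure. Let $T$ be a $\mu$-preserving map for which $\alpha$ is a generating Markov partition. Thus, for $a\in\alpha$, the set $Ta$ is a union of atoms of $\alpha$, and $T:a\to Ta$ has a non-singular inverse $v_a$. Let $J_a={\rm d}(\mu\circ v_a)/{\rm d}\mu$ be its Jacobian.

\begin{definition}
The map $T$ is \emph{Gibbs-Markov} if there are $b>0$, $\Lambda>1$ and $C_0>0$ such that, for all $a\in\alpha$ and $x,y\in Ta$,
\begin{gather*}
 \mu(Ta)\ge b,\qquad d_A(v_ax,v_ay)\le\Lambda^{-1}d_A(x,y),\\
 |J_a(x)-J_a(y)|\le C_0\,d_A(x,y)\,J_a(y).
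\end{gather*}
\end{definition}

A \emph{cylinder} of length $|c|=n\ge1$ is a set $c=\bigcap_{k<n}T^{-k}a_k$ of positive measure, with $a_k\in\alpha$. Let $\alpha^*$ be the partition generated by the sets $Ta$; it is coarser than $\alpha$. We denote by $\Bcal$ the Banach space of functions $h:A\to\C$ for which
\[
 \|h\|_\Bcal:=\|h\|_\infty+|h|_\Bcal<\infty,\qquad\text{where}\quad |h|_\Bcal:=\sup_{a\in\alpha^*}\Lip(h_{|a}),
\]
and by $\Bcal_0$ its subspace of functions of mean zero. The transfer operator $\Lcal$ is defined by $\int\Lcal h\cdot\psi\dd\mu=\int h\cdot\psi\circ T\dd\mu$ for bounded $\psi$. The first classical fact is the distortion estimate.

\begin{lemma}\label{lem:distortion}
There is $D\ge1$ such that, for every cylinder $c$ and every $h\in\Bcal$,
\[
 \big\|\Lcal^{|c|}(\one_ch)\big\|_\Bcal\le D\Big(\Lambda^{-|c|}\mu(c)\,|h|_\Bcal+\int_c|h|\dd\mu\Big).
\]
In particular, $\|\Lcal^{|c|}\one_c\|_\Bcal\le D\mu(c)$.
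\end{lemma}

\subsection{Extension and induction}

The extension $\widetilde T$ preserves the product $\widetilde\mu$ of $\mu$ with the counting measure. Throughout, we assume that it is ergodic, recurrent (that is, conservative) and \emph{Markov}, which means that $F$ is constant on each atom of $\alpha$. The sites occupied by the orbit of $(x,p)$ up to time $n$ then depend only on $p$ and on the cylinder of length $n$ containing $x$.

\smallskip

Write $[p]=A\times\{p\}$ and $[\Sigma]=A\times\Sigma$, where $\Sigma\subset\Z^d$ is always finite and non-empty. We use the following general properties of conservative ergodic measure-preserving maps~\cite[Chapter~1]{Aaronson}: almost every orbit visits each site infinitely often, and the first return map $T_{[\Sigma]}$ to $[\Sigma]$ preserves the restriction of $\widetilde\mu$ and is ergodic. Let $\Lcal_{[\Sigma]}$ be the transfer operator of $T_{[\Sigma]}$. We identify $[0]$ with $A$. Since $\widetilde T$ commutes with translations, the first return map to any site $[p]$ is $(x,p)\mapsto(T_{[0]}x,p)$.

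\smallskip

For a function $u$ on $[\Sigma]$, put $u_p=u(\cdot,p)$ and $\bar u_p=\int_Au_p\dd\mu$. Let $\Bcal_{[\Sigma]}$ be the space with norm $\max_p\|u_p\|_\Bcal$, and $\Bcal_{[\Sigma],0}$ its subspace of functions with zero integral. The second classical fact is that the Poisson equation can be solved.

\begin{lemma}\label{lem:poisson}
The operator $\Id-\Lcal_{[\Sigma]}$ is bounded on $\Bcal_{[\Sigma],0}$ and has a bounded inverse.
\end{lemma}

No uniformity in $\Sigma$ is claimed here. For general $\Sigma$, this lemma serves only to define $Q_\Sigma$. The one norm that enters our estimates is
\[
 K:=\big\|(\Id-\Lcal_{[0]})^{-1}\big\|_{\Bcal_0\to\Bcal_0}.
\]

\subsection{Transition and potential matrices}

For $p,q\in\Sigma$, let $A_{pq}=\{x\in A:\ T_{[\Sigma]}(x,p)\in[q]\}$. The \emph{transition matrix} is given by $P_{\Sigma,pq}=\mu(A_{pq})$. Its rows sum to $1$, and so do its columns because $T_{[\Sigma]}$ preserves the measure.

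\smallskip

View $f\in\C_0^\Sigma$ as the function $(x,p)\mapsto f_p$. Its \emph{potential} is $u=(\Id-\Lcal_{[\Sigma]})^{-1}f\in\Bcal_{[\Sigma],0}$. By duality, for every bounded measurable $\phi$ on $[\Sigma]$,
\begin{equation}\label{eq:weak}
 \int_{[\Sigma]}u\cdot(\phi-\phi\circ T_{[\Sigma]})\dd\widetilde\mu=\sum_{q\in\Sigma}f_q\int_A\phi(x,q)\dd\mu(x).
\end{equation}
The \emph{potential matrix} is the operator $Q_\Sigma$ on $\C_0^\Sigma$ defined by
\begin{equation}\label{eq:Q}
 \langle f,Q_\Sigma\,g\rangle=\langle\bar u,g\rangle\qquad\forall f,g\in\C_0^\Sigma .
\end{equation}

\begin{definition}
A real matrix $R$ indexed by $I$ is a \emph{bi-L-matrix} if its off-diagonal entries are nonpositive and all its rows and columns sum to zero. It is \emph{irreducible} if any index can be reached from any other by steps $k\to l$ with $R_{kl}<0$.

Set $e_{ij}=\one_i-\one_j$. An operator $S$ on $\C_0^I$ is \emph{irreducible} if $\langle e_{ij},Se_{ij}\rangle>0$ for all $i\ne j$.
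\end{definition}

A bi-L-matrix vanishes on constants and takes its values in $\C_0^I$. The matrix $\Id-P_\Sigma$ is an example.

\subsection{Strategy}

If the potential $u$ were constant on each site, then $Q_\Sigma$ would be exactly the inverse of $(\Id-P_\Sigma)_0$. The potential is large when the sites are far apart, but its oscillation within a site stays bounded. We see this by choosing in~\eqref{eq:weak} a function $\phi$ that depends only on the point where the orbit first meets that site. Choosing next a function $\phi$ that depends only on the current site expresses the error as this oscillation times a total flux between sites. A matrix inequality bounds the flux.

\section{Comparison on a fixed set of sites}\label{sec:uniform}

In this section we prove Theorem~\ref{thm:uniform}, with $C=KD$.

\subsection{Oscillation of the potential on one site}

\begin{proposition}\label{prop:osc}
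Let $u$ be the potential of $f\in\C_0^\Sigma$. Then $\|u_p-\bar u_p\|_\Bcal\le KD\|f\|_1$ for all $p\in\Sigma$.
\end{proposition}

\begin{proof}
Fix $p\in\Sigma$. For $z\in[\Sigma]$, let $(H(z),p)$ be the first point of the orbit $(\widetilde T^nz)_{n\ge0}$ that lies in $[p]$.

Under $\mu$, the law of $H(\cdot,q)$ has a density $h_q$ with $\|h_q\|_\Bcal\le D$. Indeed, $h_p=\one$. If $q\neq p$, then $A$ is partitioned into cylinders $c$ such that, for $x\in c$, the orbit of $(x,q)$ first enters $[p]$ at time $|c|$. Thus $h_q=\sum_c\Lcal^{|c|}\one_c$, and Lemma~\ref{lem:distortion} gives $\|h_q\|_\Bcal\le D\sum_c\mu(c)=D$.

If $z\in[\Sigma]\setminus[p]$, then $H(T_{[\Sigma]}z)=H(z)$. If $z=(x,p)$, then $H(z)=x$ and $H(T_{[\Sigma]}z)=T_{[0]}x$. So, for bounded measurable $\psi$ on $A$, Equation~\eqref{eq:weak} with $\phi=\psi\circ H$ reads
\[
 \int_Au_p\cdot(\psi-\psi\circ T_{[0]})\dd\mu=\sum_{q\in\Sigma}f_q\int_Ah_q\,\psi\dd\mu .
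\]
Since $\psi$ is arbitrary and $\Lcal_{[0]}\one=\one$,
\begin{equation}\label{eq:balayage}
 (\Id-\Lcal_{[0]})(u_p-\bar u_p)=\sum_{q\in\Sigma}f_qh_q .
\end{equation}
The function $u_p-\bar u_p$ belongs to $\Bcal_0$, and the right-hand side has norm at most $D\|f\|_1$. The claim follows from the definition of $K$.
\end{proof}

\subsection{A bound on the flux}

\begin{lemma}\label{lem:kato}
Let $R$ be a bi-L-matrix indexed by $I$. For all $v\in\C^I$ and $i\in I$,
\[
 \sum_{j\in I}|R_{ij}|\,|v_j-v_i|\le\|Rv\|_1 .
\]
\end{lemma}

\begin{proof}
Subtracting a constant from $v$, we may assume that $v_i=0$. Let $w_k=|v_k|$. By the triangle inequality,
\[
 (Rw)_k=R_{kk}|v_k|-\sum_{l\ne k}|R_{kl}|\,|v_l|\le|(Rv)_k|\qquad\forall k\in I.
\]
The entries of $Rw$ sum to zero, and $w_i=0$. Therefore
\[
 \sum_j|R_{ij}|\,w_j=-(Rw)_i=\sum_{k\ne i}(Rw)_k\le\|Rv\|_1.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:uniform}}

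Let $f,v\in\C_0^\Sigma$. Let $u$ be the potential of $f$, and set $g=(\Id-P_\Sigma)v\in\C_0^\Sigma$. Equation~\eqref{eq:weak} with $\phi(x,p)=v_p$, and Equation~\eqref{eq:Q}, give respectively
\[
 \langle f,v\rangle=\sum_{p,q}(v_p-v_q)\int_{A_{pq}}u_p\dd\mu,
 \qquad
 \langle f,Q_\Sigma\,g\rangle=\sum_{p,q}(v_p-v_q)\int_{A_{pq}}\bar u_p\dd\mu .
\]
Subtract these identities. By Proposition~\ref{prop:osc}, and then Lemma~\ref{lem:kato} applied to each row of $\Id-P_\Sigma$,
\[
 |\langle f,Q_\Sigma\,g\rangle-\langle f,v\rangle|
 \le KD\|f\|_1\sum_{p,q}P_{\Sigma,pq}|v_p-v_q|
 \le KD\,|\Sigma|\,\|f\|_1\|g\|_1 .
\]
If $g=0$, this forces $\langle f,v\rangle=0$ for all $f\in\C_0^\Sigma$, so $v=0$. Hence $(\Id-P_\Sigma)_0$ is invertible, and the inequality above, with $v=(\Id-P_\Sigma)_0^{-1}g$, is the one we claimed. \qed

\section{Passing to the limit}\label{sec:limit}

The dynamics plays no further role. We first relate the two notions of irreducibility, and then deduce Theorem~\ref{thm:main}.

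\subsection{Irreducibility}

\begin{lemma}\label{lem:irred}
A bi-L-matrix $R$ is irreducible if and only if $R_0$ is invertible. In that case, for all $i\ne j$,
\begin{equation}\label{eq:resistance}
 \langle e_{ij},R_0^{-1}e_{ij}\rangle>0
 \qquad\text{and}\qquad
 |R_{ij}|\,\langle e_{ij},R_0^{-1}e_{ij}\rangle\le2 .
\end{equation}
\end{lemma}

\begin{proof}
The operator $R_0$ is invertible exactly when the kernel of $R$ consists of the constants. If $Rv=0$, then Lemma~\ref{lem:kato} gives $v_k=v_l$ whenever $R_{kl}<0$, so $v$ is constant if $R$ is irreducible.

Conversely, let $U$ be the set of indices that can be reached from a given index, this one included. Then $R\one_U$ is zero on $U$ and nonpositive outside $U$. Its entries sum to zero, so $R\one_U=0$. If $R_0$ is invertible, it follows that $U=I$.

Finally, let $v=R_0^{-1}e_{ij}$, which is a real vector. Since the rows and columns of $R$ sum to zero,
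\[
 \langle e_{ij},v\rangle=\langle Rv,v\rangle=\frac12\sum_{k\ne l}|R_{kl}|(v_k-v_l)^2 .
\]
This is positive because $R$ is irreducible and $v$ is not constant. Moreover $\langle e_{ij},v\rangle=v_i-v_j$, and $|R_{ij}|\,|v_i-v_j|\le\|e_{ij}\|_1=2$ by Lemma~\ref{lem:kato}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $M_\varepsilon=\varepsilon^{-1}(\Id-P_\varepsilon)$, which is a bi-L-matrix. By Theorem~\ref{thm:uniform}, $(M_\varepsilon)_0$ is invertible and
\begin{equation}\label{eq:scaled}
 \varepsilon Q_\varepsilon=(M_\varepsilon)_0^{-1}+O(\varepsilon).
\end{equation}

\medskip
\noindent\textbf{From (i) to (ii).}
Assume that $M_\varepsilon\to R$, with $R$ an irreducible bi-L-matrix. By Lemma~\ref{lem:irred}, $R_0$ is invertible and $R_0^{-1}$ is irreducible. By~\eqref{eq:scaled} and the continuity of inversion, $\varepsilon Q_\varepsilon\to R_0^{-1}$. This is (ii), with $S=R_0^{-1}$.

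\medskip
\noindent\textbf{From (ii) to (i).}
Assume that $\varepsilon Q_\varepsilon\to S$, with $S$ irreducible. By~\eqref{eq:scaled}, $(M_\varepsilon)_0^{-1}\to S$. For $i\ne j$, Equation~\eqref{eq:resistance} applied to $M_\varepsilon$ gives
\[
 \limsup_{\varepsilon\to0}|M_{\varepsilon,ij}|\le\frac{2}{\langle e_{ij},Se_{ij}\rangle}<\infty .
\]
Since its rows sum to zero, $M_\varepsilon$ stays bounded as $\varepsilon\to0$. Consequently
\[
 S\,(M_\varepsilon)_0-\Id=\big(S-(M_\varepsilon)_0^{-1}\big)(M_\varepsilon)_0\longrightarrow0 .
\]
So $S$ is invertible and $(M_\varepsilon)_0\to S^{-1}$. As $M_\varepsilon$ vanishes on constants, it converges to a matrix $R$ with $R_0=S^{-1}$. This limit is a bi-L-matrix, and it is irreducible by Lemma~\ref{lem:irred}. This is (i). \qed

\begin{remark}[Error terms]
Inversion is locally Lipschitz, so~\eqref{eq:scaled} also transfers rates. Under the conditions of Theorem~\ref{thm:main}, if $\varepsilon\le\eta(\varepsilon)\to0$, then $Q_\varepsilon=\varepsilon^{-1}(S+O(\eta(\varepsilon)))$ if and only if $P_\varepsilon=\Id-\varepsilon(R+O(\eta(\varepsilon)))$.
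\end{remark}

\appendix

\section{Two classical facts on Gibbs-Markov maps}

Lemma~\ref{lem:distortion} is the usual distortion estimate (see for instance~\cite{AD}). Lemma~\ref{lem:poisson} is usually deduced from quasi-compactness~\cite{ITM,Hennion}. Versions of both appear in the appendix of~\cite{Thomine}. We prove them here so that the argument is self-contained. Write $\Delta=\diam(A)$.

\subsection{Distortion}

\begin{proof}[Proof of Lemma~\ref{lem:distortion}]
Let $c=\bigcap_{k<n}T^{-k}a_k$ be a cylinder. By the Markov property, $T^nc=Ta_{n-1}$, and $T^n:c\to T^nc$ has inverse $v_c=v_{a_0}\circ\dots\circ v_{a_{n-1}}$, which is $\Lambda^{-n}$-Lipschitz. If $J_c$ denotes the Jacobian of $v_c$, then
\[
 \Lcal^n(\one_ch)=\one_{T^nc}\cdot J_c\cdot h\circ v_c .
\]
Set $C_1=C_0/(1-\Lambda^{-1})$. By the chain rule, for $x,y\in T^nc$,
\[
 J_c(x)\le J_c(y)\prod_{k<n}\big(1+C_0\Lambda^{-k}d_A(x,y)\big)\le J_c(y)\,e^{C_1d_A(x,y)} .
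\]
Integrating in $y$ gives $\sup J_c\le b^{-1}e^{C_1\Delta}\mu(c)$. The same inequality, together with $1-e^{-t}\le t$, gives $\Lip(J_c)\le C_1\sup J_c$. Since $c$ lies in one atom of $\alpha^*$, we also have
\[
 \Lip(h\circ v_c)\le\Lambda^{-n}|h|_\Bcal,
 \qquad
 \sup|h\circ v_c|\le\frac1{\mu(c)}\int_c|h|\dd\mu+\Delta\Lambda^{-n}|h|_\Bcal .
\]
The norm $\sup|\cdot|+\Lip(\cdot)$ on $T^nc$ is submultiplicative, and each atom of $\alpha^*$ is contained in $T^nc$ or disjoint from it. The lemma follows, with $D=b^{-1}e^{C_1\Delta}(1+C_1)(1+\Delta)$.
\end{proof}

\subsection{The Poisson equation}

\begin{proof}[Proof of Lemma~\ref{lem:poisson}]
Write $L=\Lcal_{[\Sigma]}$, and let $\|\cdot\|$ be the norm of $\Bcal_{[\Sigma]}$. Let $n\ge1$ and $q\in\Sigma$. The space $A$ is partitioned into cylinders $c$ of length at least $n$, on each of which $T_{[\Sigma]}^n(x,q)=(T^{|c|}x,p_c)$ for a fixed site $p_c$. Summing Lemma~\ref{lem:distortion} over these cylinders and over $q$ gives
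\begin{equation}\label{eq:LY}
 \|L^nu\|\le D\big(|\Sigma|\Lambda^{-n}\|u\|+\|u\|_{\Lbb^1(\widetilde\mu)}\big).
\end{equation}
In particular, all powers of $L$ have norm at most $N:=2D|\Sigma|$. They preserve $\Bcal_{[\Sigma],0}$.

Let $V_m=\frac1m\sum_{k<m}L^k$, and let $B$ be the unit ball of $\Bcal_{[\Sigma],0}$. By von Neumann's theorem, the Ces\`aro averages of a Hilbert space contraction converge strongly to the orthogonal projection onto its fixed vectors, which are also those of its adjoint. For $L$ acting on $\Lbb^2$, these are the constants, since $T_{[\Sigma]}$ is ergodic. Hence $V_mu\to0$ in $\Lbb^1$ for each $u\in B$.

The set $B$ is totally bounded in $\Lbb^1$. Indeed, its elements are bounded by $1$ and, on each site, vary by at most $\Delta\Lambda^{-k}$ on any cylinder of length $k$, while finitely many of these cylinders cover $A$ up to a set of arbitrarily small measure. As the $V_m$ are contractions of $\Lbb^1$, it follows that $\eta_m:=\sup_{u\in B}\|V_mu\|_{\Lbb^1(\widetilde\mu)}\to0$.

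By~\eqref{eq:LY}, the norm of $L^nV_m$ on $\Bcal_{[\Sigma],0}$ is at most $D(|\Sigma|\Lambda^{-n}N+\eta_m)$. This is less than $1$ for large $n$ and $m$, and then $\Id-L^nV_m$ is invertible on $\Bcal_{[\Sigma],0}$. The polynomial $1-\frac1m\sum_{k<m}X^{n+k}$ vanishes at $X=1$, so $\Id-L^nV_m=(\Id-L)W=W(\Id-L)$ for some polynomial $W$ in $L$. Therefore $\Id-L$ has a bounded inverse on $\Bcal_{[\Sigma],0}$.
\end{proof}

\end{document}
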